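\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bf Which Lorentzian Spacetimes Can Be Approximated\\ Using Real Euclidean Saddles?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask which bulk initial data can be approximated by states of a holographic conformal field theory prepared with Euclidean sources. The linearized equations suggest that all data can be. We show that this fails for real saddles of the full Einstein equations in four or more bulk dimensions, with or without a scalar field. Smooth time-symmetric data that are a locally uniform limit of prepared data must be real analytic. No bound is assumed on the sources, or on the curvature or topology of the saddles. It follows that a nonzero scalar profile of compact support cannot be approximated arbitrarily well, however small its amplitude, and that the prepared data of pure gravity are nowhere dense. We also show that a scalar wall of width $w$ on a slice close to that of AdS has amplitude at most $Ce^{-c/w}$, with constants independent of the sources. Complex saddles are not covered.
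\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, the standard way to construct a state with a classical gravity dual is to deform the Euclidean path integral by sources for single-trace operators \cite{SvR,BMS,CS},
\begin{equation}\label{state}
|\Psi_\lambda\rangle=T\exp\Big(-\int_{\tau<0}d\tau\,d^{d-1}x\;\lambda_\alpha\,\mathcal{O}_\alpha\Big)|0\rangle\;.
\end{equation}
The norm of this state is computed by a Euclidean bulk solution, and the fields on its slice of time reflection give initial data for a Lorentzian spacetime. How much of the gravitational phase space is reached in this way? If some initial data cannot be produced exactly, can they at least be approximated?

Marolf, Parrikar, Rabideau, Izadi Rad and Van Raamsdonk \cite{MPRRV} worked out the map from sources to data at first order. They gave numerical evidence that any profile can be approximated, with sources that grow exponentially as the profile becomes localized. Chen and Van Raamsdonk extended this analysis to black holes \cite{CVR}. At fixed amplitude, large sources invalidate the linearization, and \cite{MPRRV} left open what happens in the nonlinear theory. Belin and Withers \cite{BW} then observed that exactly prepared data are analytic, and showed for a probe scalar that generic analytic data require bulk singularities. These results do not limit approximation, since every smooth function is a limit of analytic ones. Indeed, as noted in \cite{BW}, truncating a mode expansion gives regular approximations in the linear theory.

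In this paper, we answer the approximation question in the negative for real saddles of the nonlinear equations. These are the real solutions associated with real sources, and they produce time-symmetric data. Our main result is that \emph{analyticity survives the limit}: if prepared data converge uniformly to smooth data, then the limit is real analytic. We assume no convergence of derivatives. The sources may diverge in any way, and the topology of the saddle may change at every step.

We begin in section \ref{sec2} by defining the saddles. We show there that backreaction bounds the gradient of the scalar field independently of the sources, which gives local control of the Ricci tensor.

The main work is in section \ref{sec3}, where we control the full Riemann tensor near the initial slice. We use the theory of limits with bounded Ricci curvature \cite{Anderson,CC,CN}. That theory, like the boundary regularity theory of \cite{BNS}, needs a lower bound on the volume of balls. Compactness theorems for Euclidean AdS metrics, such as \cite{CG}, assume control of the boundary metric. Neither is available to us, because the saddle can become arbitrarily thin in Euclidean time. We handle thin regions by following normal geodesics until they return to the slice, and find that the curvature can diverge only on a very small set.

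In section \ref{sec4}, we deduce the analyticity theorem. We then prove that narrow scalar walls must have exponentially small amplitude. Thus, for real saddles, the suppression seen in \cite{MPRRV} cannot be overcome by using non-perturbatively large sources. We also show that the data which can be approximated are nowhere dense. Section \ref{sec5} discusses the limits of these results, and two appendices supply technical steps.

\section{Real saddles and their initial data}\label{sec2}

We work in $d+1$ bulk dimensions with $d\ge3$, and set $8\pi G_N$ and the AdS radius to one. The Euclidean equations are
\begin{equation}\label{eom}
R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+\frac{2V(\phi)}{d-1}\,g_{\mu\nu}\;,\qquad \nabla^2\phi=V'(\phi)\;.
\end{equation}
The potential is real analytic, with $V(0)=-d(d-1)/2$ and $V'(0)=0$. We assume that
\begin{equation}\label{growth}
|V|+|V'|+|V''|\le Ce^{a|\phi|}\qquad\text{for some }0<a<2\sqrt{d/(d-1)}\;.
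\end{equation}
This allows any polynomial, and in particular a free field of any mass. Pure gravity is the case $\phi=0$.

By a \emph{real saddle} we mean a smooth, complete Riemannian solution $(M,g,\phi)$ with two properties.
\begin{enumerate}
\item There is an isometric involution $\sigma$ preserving $\phi$. Its fixed set is a hypersurface $\Sigma$, possibly disconnected, which is the common boundary of two halves $M^\pm$ exchanged by $\sigma$.
\item The functions $\phi$ and $|\nabla\phi|$ are bounded on $M$. The bounds may depend on the saddle in any way.
\end{enumerate}
We use nothing else about the asymptotic region, and the saddle need not dominate the path integral. The slice $\Sigma$ is totally geodesic and the normal derivative of $\phi$ vanishes on it. The initial data are therefore the induced metric $h$ and the scalar field, subject to
\begin{equation}\label{constraint}
R(h)=|\nabla\phi|^2+2V(\phi)\;.
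\end{equation}

Now let $(h,\phi)$ be smooth data on some $d$-manifold. We call them \emph{approximable} if, for each relatively compact open set $U$, there are real saddles $M_i$ and embeddings $F_i:U\to\Sigma_i$ with
\begin{equation}\label{approx}
F_i^*h_i\to h\;,\qquad F_i^*\phi_i\to\phi\qquad\text{uniformly on }U\;.
\end{equation}

\subsubsection*{A bound on the scalar field}

We first show that every real saddle obeys
\begin{equation}\label{grad}
|\nabla\phi|^2\le C\,e^{a|\phi|}\;,
\end{equation}
where $C$ depends only on $d$ and $V$. The idea is that backreaction puts a quartic term into Bochner's formula. Reiris used this for static solutions \cite{Reiris}. With $u=|\nabla\phi|^2$, the formula reads
\begin{equation}
\tfrac12\nabla^2u=|\nabla\nabla\phi|^2+u^2+\Big(V''+\frac{2V}{d-1}\Big)u\;.
\end{equation}
Let $f(\phi)=a\sqrt{b^2+\phi^2}$, so that $|f'|\le a$ and $0<f''\le a/b$. We may assume that $\phi$ is not constant. The function $ue^{-f}$ is bounded, and $M$ is complete with Ricci curvature bounded below. The Omori--Yau principle \cite{Yau} therefore gives a sequence of points where $ue^{-f}$ tends to its supremum and
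\[
\nabla\log(ue^{-f})=o(1)\;,\qquad \nabla^2\log(ue^{-f})\le o(1)\;.
\]
Taking the first frame vector along $\nabla\phi$, the first condition gives $\nabla_1\nabla_1\phi=\frac12uf'+o(1)$ and $|\nabla u|^2/u^2=uf'^2+o(1)$. Hence
\[
|\nabla\nabla\phi|^2\ge(\nabla_1\nabla_1\phi)^2+\frac{(V'-\nabla_1\nabla_1\phi)^2}{d}\ge\frac{d+1}{4d}u^2f'^2-\frac1d\,uf'V'+o(1)\;.
\]
The second condition becomes
\begin{equation}
\Big(2-f''-\frac{d-1}{2d}f'^2\Big)u\le\frac{d+2}{d}f'V'-2V''-\frac{4V}{d-1}+o(1)\;.
\end{equation}
By (\ref{growth}), the bracket has a positive lower bound once $b$ is large, and the right side is at most $Ce^f+o(1)$. This bounds $\sup ue^{-f}$ and proves (\ref{grad}).

Integrating along geodesics, we see that a bound on $|\phi(p)|$ gives bounds on $|\phi|$, $|\nabla\phi|$ and $|R_{\mu\nu}|$ throughout a ball $B_{r_0}(p)\subset M$. Neither these bounds nor $r_0$ depend on the saddle.

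\subsubsection*{Regions of bounded curvature}

We measure the Riemann tensor by the curvature radius
\begin{equation}
\rho(p)=\sup\{r\le1:\ |\Rm|\le r^{-2}\text{ on }B_r(p)\}\;,
\end{equation}
with the norm chosen to dominate the sectional curvatures. This is a positive $1$-Lipschitz function. We will need three local facts.

(A) Suppose that $\rho(p)\ge r$, with $r\le r_0$. Pull the solution back by $\exp_p$ to the ball of radius $r$ in $T_pM$. The pulled-back metric has bounded curvature and injectivity radius bounded below on smaller balls, so it has harmonic coordinates of uniform size \cite{JK}. In these coordinates (\ref{eom}) is elliptic, and all derivatives are uniformly bounded. Any sequence of such solutions, rescaled to unit radius, has a subsequence converging smoothly on the open ball. If $r\to0$, the limit is Ricci-flat. Solutions are analytic in harmonic coordinates \cite{DK}, with uniform bounds that we derive in appendix \ref{appB}. If $p\in\Sigma$, then $\sigma$ lifts to a reflection whose fixed disc is mapped locally isometrically to $\Sigma$.

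(B) A connected Ricci-flat manifold containing a piece of a flat, totally geodesic hypersurface is flat. To see this, use Gaussian normal coordinates $g=d\tau^2+h(\tau)$, in which $g$ is analytic and
\begin{equation}\label{gauss}
R_{ab}(g)=R_{ab}(h)-\tfrac12h''_{ab}+\tfrac12(h'h^{-1}h')_{ab}-\tfrac14\,\mathrm{tr}(h^{-1}h')\,h'_{ab}\;.
\end{equation}
This determines the Taylor series in $\tau$, so $h(\tau)=h(0)$. The curvature then vanishes everywhere by analyticity.

(C) Suppose that a sequence of local diffeomorphisms has differentials whose singular values tend to one locally uniformly. Then any locally uniform limit is a local isometry. Indeed, lifting paths gives inverses on balls of fixed size, and both the maps and their inverses have Lipschitz constants tending to one. The limit preserves distances locally, and so it is smooth.

\section{The Euclidean geometry near the initial slice}\label{sec3}

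Let $U\subset\R^d$ be a ball. Consider real saddles and embeddings such that $F_i^*h_i$ converges uniformly to a smooth metric $h$ and $F_i^*\phi_i$ is uniformly bounded. We identify $U$ with its image in $\Sigma_i$, and often omit the index $i$. We write $B(x,r)$ for coordinate balls in $U$, and $B_r(p)$ for balls in $M_i$.

After passing to a subsequence, $\rho_i$ converges locally uniformly on $U$ to a function $\rho_*$. Our goal is to show that its zero set has vanishing $(d-1)$-dimensional Hausdorff measure,
\begin{equation}\label{small}
\mathcal{H}^{d-1}(Z)=0\;,\qquad Z=\{x\in U:\rho_*(x)=0\}\;.
\end{equation}

\subsection{Magnified limits}\label{sec31}

Fix $x_*\in U$, and choose linear coordinates with $h_{ab}(x_*)=\delta_{ab}$. A \emph{blow-up} consists of a subsequence, points $x_i\to x_*$ and scales $s_i\to0$. We measure all lengths, including $\rho$, in units of $s_i$, and use coordinates $y=(x-x_i)/s_i$. The charts then exhaust $\R^d$ and their metrics tend to the flat one. By (\ref{grad}), the Ricci tensor of $M_i$ tends to zero on balls whose radii tend to infinity.

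We pass to further subsequences without comment. The rescaled curvature radii converge on $\R^d$ to a function $\rho_\infty$, which is either $1$-Lipschitz or identically infinite. The blow-up is \emph{collapsed} if the volume of $B_1(x_i)$ tends to zero, and \emph{noncollapsed} if it is bounded below. By volume comparison, this does not depend on the ball chosen. On compact subsets of $\{\rho_\infty>0\}$, the injectivity radius of $M_i$ tends to zero in the first case and is bounded below in the second \cite{CGT}.

For a noncollapsed blow-up we use the following results, in their usual local form \cite{Anderson,CC,CN}.
\begin{itemize}
\item The manifolds converge in the pointed Gromov--Hausdorff sense to a complete space $X=\cR\cup\cS$, and volumes of balls converge.
\item The regular set $\cR$ is an open connected manifold, and $X$ is the completion of its length metric. The convergence on $\cR$ is $C^{1,\alpha}$.
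\item The singular set $\cS$ has Minkowski codimension at least four. In particular, the volume of its $\epsilon$-neighborhood in a bounded region is $O(\epsilon^3)$.
\end{itemize}
In our case the field equations make the convergence on $\cR$ smooth, and $\cR$ is Ricci-flat. A limit of points $p_i$ is regular exactly when $\rho(p_i)$ is bounded below.

\subsection{Limits without collapse}

In a noncollapsed blow-up, the involutions converge to an isometry $\sigma$ of $X$, and the charts converge to a $1$-Lipschitz map $F:\R^d\to X$. We can classify the possibilities.

\begin{lemma}\label{L1}
Consider a noncollapsed blow-up with $\rho_\infty(0)>0$. Then $X=\R^{d+1}/\Gamma$ for a discrete group of rigid motions, with a projection $E(y,\tau)$ such that $F(y)=E(y,0)$.

If $\Gamma$ is nontrivial, there is an $L>0$ such that $\Gamma$ contains $\tau\mapsto\tau+2L$, and a regular point $E(y,\tau)$ is fixed by $\sigma$ exactly when $\tau\in L\Z$.

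If $\rho_\infty$ is finite, then $\Gamma$ is nontrivial, and
\begin{equation}\label{twist}
E(y,L)=F(Ty)\;,\qquad \rho_\infty(y)\ge\sqrt{\dist(y,P)^2+L^2/4}\;,
\end{equation}
where $T$ is the reflection in an affine subspace $P\subset\R^d$ of codimension at least three.
\end{lemma}

To prove this, we first look at how the slices converge. Within the injectivity ball of $q\in\Sigma_i$, the fixed set of $\sigma_i$ is the single disc $\exp_q(T_q\Sigma_i)$. Also, if $\sigma_i$ moves a point by less than its injectivity radius, the midpoint of the point and its image is fixed. So on $\cR$ the slices converge smoothly, as a single sheet, to the fixed set of $\sigma$. In particular, points of $\Sigma_i$ with the same regular limit are at distance $o(1)$ within $\Sigma_i$. Since the $F_i$ are embeddings, this and (C) show that $F$ is an injective local isometry from $F^{-1}(\cR)$ into the fixed set.

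The point $F(0)$ is regular, so (B) shows that $\cR$ is flat. Appendix \ref{appA} then gives $X=\R^{d+1}/\Gamma$, where $E^{-1}(\cS)$ is the union of the fixed subspaces of the nontrivial elements of $\Gamma$. These subspaces have codimension at least four.

Call a hyperplane a \emph{mirror} if its reflection $s$ satisfies $Es=\sigma E$. By the continuation property in appendix \ref{appA}, every preimage of a regular fixed point lies on a mirror. The product of two mirror reflections belongs to $\Gamma$. If two distinct mirrors met, this product would fix a subspace of codimension two. Hence all mirrors are parallel.

Choose coordinates so that $H=\{\tau=0\}$ is a mirror and $F(y)=E(y,0)$ near $y=0$. The regular part of $H$ is connected and dense. Two local isometries that agree on an open set continue to agree along paths, so $F(y)=E(y,0)$ for all $y$. By the injectivity of $F$, an element of $\Gamma$ that preserves $H$ fixes it pointwise. The codimension bound then shows that it is the identity.

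The group $\Gamma$ permutes the mirrors, so if it is nontrivial there is more than one. The mirrors form a discrete set, invariant under reflection in each of its members. They are therefore the planes $\tau\in L\Z$ for some $L>0$, and translation by $2L$ lies in $\Gamma$.

Finally, suppose that $\rho_\infty$ is finite. Since $\cR$ is flat, we have $\rho_\infty(y)\ge\dist(F(y),\cS)$, so $\cS$ is nonempty. A nontrivial element with a fixed point cannot preserve $H$, so it has the form $(y,\tau)\mapsto(Ty,mL-\tau)$. After composing with translations we have $m=0$ or $m=1$. The first case would preserve $H$, so $m=1$. The square of this element preserves $H$, so $T^2=1$. Together with the translations, it generates a group acting transitively on the mirrors, which must be all of $\Gamma$. Thus $E^{-1}(\cS)=P\times(L/2+L\Z)$, where $P$ is the fixed set of $T$. This gives (\ref{twist}) and the bound on the codimension.

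\subsection{Thin regions and the return map}

For $x\in\Sigma$, follow the normal geodesic into $M^-$. If it returns to $\Sigma$, let $t(x)$ be the time of first return and $\iota(x)$ the endpoint. Both are smooth near a point where the return is transverse. To measure how thin the saddle is, we use the continuous function
\begin{equation}
\theta(x)=\inj_M(x)/\rho(x)\;.
\end{equation}

\begin{lemma}\label{L2}
Suppose that $x_i\to x_*$ and $\theta(x_i)\to0$. For large $i$ there is a transverse first return at $x_i$, with $t=o(\rho)$ and $|\nabla t|\to0$. The singular values of $d\iota$ tend to one. The point $\iota(\iota(x_i))$ is defined, and its distance from $x_i$ in $\Sigma_i$ is $o(\rho(x_i))$.
\end{lemma}

To see this, blow up at the scale $\inj(x_i)$. The blow-up is noncollapsed and has $\rho_\infty\equiv\infty$, so $X$ is smooth and flat. It contains a geodesic loop of length two, so $\Gamma$ is nontrivial. By Lemma \ref{L1}, the normal geodesics in $X$ run between parallel mirrors in the constant time $L$, and a second return retraces the first. All the claims follow from smooth convergence.

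For the rest of this section we take $x_*\in Z$. Then $\rho(x_i)\to0$ whenever $x_i\to x_*$, so we can blow up at the scale $\rho(x_i)$. We say that a statement holds \emph{eventually} if it holds for all large $i$ and all $x$ in some fixed neighborhood of $x_*$. If a statement does not hold eventually, it fails along some sequence $x_i\to x_*$.

For any such sequence, apply (A) with $r=\rho(x_i)$. The limit is Ricci-flat, and its fixed disc is flat by (C). It is therefore flat by (B), and we obtain
\begin{equation}\label{flat}
\rho(x_i)^2\sup_{\bar B_{\rho(x_i)/2}(x_i)}|\Rm|\to0\;.
\end{equation}

If also $\theta(x_i)\to0$, the blow-up at scale $\rho(x_i)$ is collapsed, so $\theta\to0$ uniformly on $B(x_i,\rho(x_i)/2)$. By Lemma \ref{L2}, we can therefore fix $\eta>0$ with the following property. Eventually, if $\theta(x)\le\eta$, every point of $B(x,\rho(x)/2)$ has a transverse first return, with
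\begin{equation}\label{thin}
t\le\rho/2\;,\qquad |d\iota|\le2\;.
\end{equation}
We call $x$ \emph{thin} if $\theta(x)\le\eta$. The next step is to show that a thin region cannot extend for many curvature radii.

\begin{lemma}\label{L3}
Eventually, the closed ball $B(x,20\rho(x))$ contains a point that is not thin.
\end{lemma}

Suppose that this fails along $x_i\to x_*$. Start at $x_i$. Whenever there is a point within coordinate distance $10\rho$ where $\rho$ is less than half its current value, move to it. The process stays in the original ball, and stops because $\rho$ has a positive minimum there. Call the final point $x_i'$ and rescale so that $\rho(x_i')=1$. All points of $B(x_i',10)$ are then thin and have $\rho\ge1/2$.

Consider the normal exponential map $\Phi(y,\tau)$, for $y$ in this ball and $0\le\tau\le t(y)$. Since $t\le\rho/2$, Jacobi field comparison shows that $\Phi$ multiplies horizontal lengths by at least $\cos(1/2)$. It is a local diffeomorphism into $M^-$ taking boundary to boundary. A path in $M^-$ of length at most two starting at $x_i'$ therefore lifts, because $y$ moves by less than three along the lift.

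By reflection, it follows that each point of $B_2(x_i')$ lies within $\rho(y)/2$ of some $y\in B(x_i',10)$. Equation (\ref{flat}) now gives $|\Rm|\to0$ on $B_2(x_i')$. This contradicts $\rho(x_i')=1$ and proves the lemma.

\subsubsection*{The edge of a thin region}

Fix $0<\eta'\le\eta$, and suppose that $x_i\to x_*$ with $\theta(x_i)=\eta'$. The blow-up at scale $\rho(x_i)$ is noncollapsed, with $\rho_\infty(0)=1$, so (\ref{twist}) applies. For $|y|<1/2$, the bound (\ref{thin}) shows that the returning geodesic converges to a segment in $\cR$. The segment ends at the next mirror, at the regular point $E(y,L)=F(Ty)$. Since the slices converge as a single sheet, $\iota(y)$ lies in our chart for large $i$, and
\begin{equation}\label{edge}
\iota(y)\to Ty\quad\text{for }|y|<1/2\;,\qquad \mathrm{codim}\,\mathrm{Fix}(T)\ge3\;.
\end{equation}

In particular, there is a constant $C'$ such that, eventually, $\iota$ moves each point $x'$ with $\theta(x')=\eta$ by at most $C'\rho(x')$. By Lemma \ref{L3}, any thin point $x$ is joined to such an $x'$ by a segment of thin points of coordinate length at most $20\rho(x)$. Along this segment $\rho$ is Lipschitz and $|d\iota|\le2$. So there is a constant $C$ such that, eventually, every thin point satisfies
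\begin{equation}\label{disp}
\iota(x)\in U\;,\qquad |\iota(x)-x|\le C\rho(x)\;.
\end{equation}
This is the key estimate. It says that the curvature can be large only where the return map almost has a fixed point.

\subsection{Limits with collapse}

\begin{lemma}\label{L4}
Consider any blow-up for which $\rho_\infty$ is finite and not identically zero. Then $\rho_\infty(y)\ge c\,\dist(y,P)$ for some $c>0$ and some nonempty affine subspace $P$ of codimension at least three.
\end{lemma}

Without collapse, this follows from Lemma \ref{L1} after moving the base point. Suppose then that the blow-up is collapsed, and let $\Omega$ be a component of $\{\rho_\infty>0\}$. On $\Omega$ we have $\theta\to0$ locally uniformly. By Lemma \ref{L2}, (\ref{disp}) and (C), the return maps converge on $\Omega$ to a rigid motion $T$, with
\begin{equation}\label{Tbound}
|Ty-y|\le C\rho_\infty(y)\qquad\text{on }\Omega\;.
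\end{equation}
Thus $\partial\Omega$ lies in the fixed set $P$ of $T$.

We claim that $T^2=1$. This is clear if $P$ has codimension zero or one. Otherwise $\R^d\setminus P$ is connected and meets $\Omega$ but not $\partial\Omega$, so it is contained in $\Omega$. It is also invariant under $T$, and the last statement of Lemma \ref{L2} gives $T^2=1$. Hence $T$ is the reflection in a nonempty subspace $P$, of some codimension $k$. Its linear part has trace $d-2k$.

To show that $k\ge3$, we carry this integer to the edge of the thin region. At thin points of the original sequence, define the continuous, scale-invariant function
\begin{equation}
k_i(x)=\frac d2-\frac{2}{\rho(x)}\sum_{a=1}^d\Big[\iota\big(x+\tfrac14\rho(x)e_a\big)-\iota(x)\Big]^a\;,
\end{equation}
where the $e_a$ are the coordinate vectors. If $\iota$ were a reflection, this would be the codimension of its fixed set.

If $x_i\to x_*$ and $\theta(x_i)\to0$, the preceding argument applies to the blow-up at scale $\rho(x_i)$. It shows that the distance of $k_i(x_i)$ from the integers tends to zero. So we can choose $\eta'\le\eta$ such that, eventually, $k_i$ is within $1/4$ of an integer wherever $\theta\le\eta'$. By (\ref{edge}), that integer is eventually at least three wherever $\theta=\eta'$. By Lemma \ref{L3}, each point with $\theta\le\eta'$ is joined to a point with $\theta=\eta'$ by a short segment on which $\theta\le\eta'$. The integer cannot change along the segment.

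Evaluating $k_i$ at a point of $\Omega$, we conclude that $k\ge3$. Then $\R^d\setminus P\subset\Omega$, and (\ref{Tbound}) proves the lemma.

\subsection{The set where the curvature diverges}

We can now exclude the remaining case, $\rho_\infty\equiv0$. Suppose that it occurs, so that $m_i=\max_{|y|\le2}\rho_i(y)\to0$ in rescaled units. Let $y_i$ maximize $\rho_i(y)-m_i|y|$ on this ball. Then $|y_i|<1$, and
\[
\rho_i(y)\le\rho_i(y_i)+m_i|y-y_i|\qquad\text{for }|y-y_i|\le1\;.
\]
Blow up again at $y_i$, at the scale $\rho_i(y_i)$. The new limit satisfies $\rho_\infty(0)=1$ and $\rho_\infty\le1$. But Lemma \ref{L4} says that it is unbounded, a contradiction. So in every blow-up, the zeros of $\rho_\infty$ lie in an affine subspace of codimension three.

Now fix $\epsilon>0$. For all $x$ close to $x_*$ and all small $s$, the set $Z\cap B(x,s)$ lies within $\epsilon s$ of such a subspace. If not, take counterexamples $x_j\to x_*$ and $s_j\to0$, and choose $i_j$ with $|\rho_{i_j}-\rho_*|=o(s_j)$ near $x_*$. In the resulting blow-up, $\rho_\infty$ vanishes at every limit point of the rescaled sets $Z$, contradicting what we have just shown.

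Thus $Z\cap B(x,s)$ is covered by $C_d\,\epsilon^{3-d}$ balls of radius $\epsilon s$. Replacing each ball of a cover in this way multiplies the sum of the $(d-1)$th powers of the radii by at most $C_d\,\epsilon^2$. We choose this factor smaller than one and iterate. This proves (\ref{small}) near each $x_*\in Z$, and hence on $U$.

\section{Which initial data can be approximated?}\label{sec4}

\subsection{Limits of prepared data are analytic}

\begin{theorem}\label{T1}
Approximable data $(h,\phi)$ are real analytic in the harmonic coordinates of $h$.
\end{theorem}

The statement is local. We take a sequence as in (\ref{approx}) on a coordinate ball $U$ of diameter less than $r_0/10$, and define $Z$ as above.

At a point of $U\setminus Z$, the curvature radii are bounded below. By (A), the pulled-back saddles converge to an analytic solution with a reflection. By (C), the data on its fixed disc are locally isometric to $(h,\phi)$. So the data are analytic on $U\setminus Z$. To deal with $Z$, we pass to a subsequence and distinguish two cases, according to the volume of the ball of radius $r_0/4$ in $M_i$ about the center of $U$.

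\subsubsection*{Volume bounded below}

Volume comparison gives $\mathrm{Vol}\,B_r(x)\ge vr^{d+1}$ for all $x\in U$ and $r\le r_0/2$, with $v>0$ fixed. If $x\in Z$, the blow-up at $x$ with scale $\rho_i(x)$ is therefore noncollapsed, and its limit has volume growth at least $vR^{d+1}$. But $\rho_\infty(0)=1$, so by Lemma \ref{L1} the group $\Gamma$ contains a translation, and the growth is $O(R^d)$. Hence $Z$ is empty.

\subsubsection*{Volume tending to zero}

In this case we will show that the limiting data are static. By (\ref{small}), almost every ray from a point of $U\setminus Z$ misses $Z$. In particular, $U\setminus Z$ is connected and dense. On its compact subsets $\theta\to0$, so Lemma \ref{L2} gives smooth return times $t_i>0$ with $t_i\to0$ and $|\nabla t_i|\to0$.

Over such a subset, pull the saddle back by the normal exponential map. On a collar of fixed width we obtain a metric $d\tau^2+h_i(\tau)$ and a field $\phi_i$. They are even in $\tau$, with uniformly bounded covariant derivatives. The graph $\tau=t_i$ is mapped into $\Sigma_i$. It is therefore totally geodesic, and the normal derivative of $\phi_i$ vanishes on it. Omitting $i$, these conditions are
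\begin{equation}
D_aD_bt=\tfrac12h'_{ab}+\tfrac12\big(D_at\,h'_{bc}+D_bt\,h'_{ac}\big)D^ct\;,\qquad \phi'=D^at\,D_a\phi\;,
\end{equation}
evaluated at $\tau=t$, where $D$ is the connection of $h(\tau)$. Expanding about $\tau=0$ and using (\ref{eom}) and (\ref{gauss}), we find
\begin{equation}\label{teq}
\nabla_a\nabla_bt=S_{ab}\,t+o(t)\;,\qquad \nabla t\cdot\nabla\phi=(V'-\nabla^2\phi)\,t+o(t)\;.
\end{equation}
Here the derivatives are those of the slice, and
\begin{equation}
S_{ab}=R_{ab}(h)-\partial_a\phi\,\partial_b\phi-\frac{2V}{d-1}\,h_{ab}\;.
\end{equation}

Divide $t_i$ by the value of $t_i+|\nabla t_i|$ at a fixed point of $U\setminus Z$. Gronwall's inequality along paths bounds the resulting functions and their first two derivatives on compact subsets. They converge to a function $N\ge0$ on $U\setminus Z$, not identically zero, with
\begin{equation}\label{static}
\nabla_a\nabla_bN=S_{ab}N\;,\qquad \nabla N\cdot\nabla\phi=(V'-\nabla^2\phi)N\;.
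\end{equation}

The first equation says that $(N,\nabla N)$ is parallel for a linear connection that is smooth on all of $U$. Transport it along the coordinate rays from one point of $U\setminus Z$. This gives a smooth section on $U$ that agrees with $(N,\nabla N)$ on almost every ray, and so on all of $U\setminus Z$. Thus $N$ extends smoothly to $U$, and (\ref{static}) holds there. At a zero of $N$ we would also have $\nabla N=0$, since $N\ge0$, and this would force $N\equiv0$. So $N>0$.

The constraint (\ref{constraint}) holds on $U\setminus Z$ by smooth convergence, and on $U$ by continuity. It gives $h^{ab}S_{ab}=-2V/(d-1)$. With this, (\ref{static}) is exactly the system (\ref{eom}) for the metric $h+N^2d\tau^2$ and the $\tau$-independent field $\phi$. This smooth solution is analytic, and so are the data on its totally geodesic slice $\tau=0$. Theorem \ref{T1} follows.

\subsection{Localized initial data}

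Theorem \ref{T1} rules out the most natural localized data. On a connected slice, an approximable scalar field that vanishes on an open set vanishes everywhere. So no nonzero profile of compact support is approximable, whatever its amplitude and whatever metric is used to solve the constraint.

Similarly, an approximable metric that is conformally flat on an open set is conformally flat everywhere, since its Weyl and Cotton tensors are analytic. This excludes the gravitational waves obtained by giving the AdS slice nonzero conformal curvature in a compact region and solving (\ref{constraint}) for the conformal factor.

We might be content with a fixed relative accuracy. Even then there is a restriction. We state it for data localized in the radial direction, the case studied numerically in \cite{MPRRV}. Let $h_{\rm AdS}=(dz^2+d\vec x^2)/z^2$, and fix a closed coordinate ball $B$ in $z>0$ centered on the plane $z=z_0$.

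\begin{theorem}\label{T2}
There are constants $\delta,c,C>0$, depending only on $B$, $d$ and $V$, with the following property. Suppose that $B$ is embedded in the slice of a real saddle, with $|h-h_{\rm AdS}|\le\delta$ and $|\phi|\le A\le1$ on $B$. Suppose also that, within $B$, we have $\phi\ge2A/3$ at $z=z_0$ and $\phi\le A/3$ at $z=z_0+w$, where $w>0$. Then
\begin{equation}\label{wall}
A\le Ce^{-c/w}\;.
\end{equation}
\end{theorem}

For small enough $\delta$, there is a point of the disc $\frac12B\cap\{z=z_0\}$ where $\rho\ge\delta$. Otherwise we could take $\delta\to0$ and find a sequence as in section \ref{sec3} for which $Z$ contains the disc, contradicting (\ref{small}).

Start a unit-speed geodesic of $\Sigma$ anywhere in a small neighborhood of this point, of fixed size, and let $f(\zeta)$ be the value of $\phi$ along it. By appendix \ref{appB}, $f$ is holomorphic on a disc $|\zeta|<r$ and bounded there by a constant $K$. Both $r$ and $K$ are independent of the saddle. We can take $K\ge e$, and $r$ so small that the geodesic stays in $B$. Then $|f|\le A$ on the real diameter, and we may assume $A>0$.

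In each half-disc, the harmonic measure of the arc at $\zeta$ is at most $C|\zeta|/r$. The maximum principle for $\log|f|$ gives
\[
|f(\zeta)|\le A\,(K/A)^{C|\zeta|/r}\;.
\]
Applying Cauchy's estimate on a circle of radius proportional to $r/\log(K/A)$, we find
\begin{equation}
|\nabla\phi|\le CA\log(K/A)
\end{equation}
throughout the neighborhood. For small $w$, we integrate from $z_0$ to $z_0+w$ and get $A/3\le CwA\log(K/A)$, which is (\ref{wall}). For $w$ bounded below, (\ref{wall}) follows from $A\le1$ after increasing $C$.

As an example, take a smooth wall of fixed shape, width $w$ and amplitude $w^n$, with $n$ large. As $w\to0$, the field and its first $n-1$ derivatives tend to zero, so these data are an arbitrarily weak perturbation of AdS. Nevertheless, for small $w$, no real saddle with $|h-h_{\rm AdS}|\le\delta$ on $B$ reproduces the wall to within ten percent.

\subsection{Generic initial data}

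Finally, consider smooth asymptotically hyperbolic solutions of (\ref{constraint}) on a fixed manifold, with $\phi$ decaying at infinity and $\sup V(\phi)<0$. These include all time-symmetric asymptotically hyperbolic data of pure gravity. We use the topology of uniform convergence of all derivatives.

\begin{theorem}\label{T3}
In this space, the approximable data form a closed set with empty interior. The same holds in the subspace $\phi=0$.
\end{theorem}

Closedness follows from a diagonal argument. By Theorem \ref{T1}, it remains to find non-analytic data close to a given solution, with the same $\phi$. Let $k$ be a small smooth symmetric tensor supported in a fixed closed ball about a point $p$. Put $\tilde h=h+k$ and $h_k=u^{4/(d-2)}\tilde h$. The constraint becomes
\begin{equation}
-\frac{4(d-1)}{d-2}\tilde\nabla^2u+\big(\tilde R-|\tilde\nabla\phi|^2\big)u=2Vu^{\frac{d+2}{d-2}}\;.
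\end{equation}
Its linearization at $u=1$, $k=0$ is a multiple of $-\nabla^2-2V/(d-1)$. The potential term is positive and tends to $d$, so this operator is invertible on H\"older spaces with weight $z^s$, $0\le s<d$ \cite{Lee}. The implicit function theorem gives a solution with $u\to1$ at infinity. By Schauder estimates, it depends continuously on $k$ in each $C^{m,\alpha}$ norm with $m\ge2$.

If $h_k$ is analytic near $p$ in some coordinates, then for some integer $J$
\begin{equation}\label{baire}
|\nabla^m\Rm(h_k)|(p)\le J^{m+1}m!\qquad\text{for all }m\;.
\end{equation}
For each $J$, the set of $k$ satisfying (\ref{baire}) is closed. To see that it has empty interior, choose coordinates centered at $p$ with $\tilde h_{ab}(p)=\delta_{ab}$, and add to $k$ the tensor
\[
\omega^{-m-3/2}\,\chi(x)\cos\big(\omega x^1-\tfrac{m\pi}{2}\big)\,dx^2dx^3\;,
\]
where $\chi$ is a cutoff equal to one near $p$. As $\omega\to\infty$ this tends to zero in $C^{m+1,1/4}$. By taking $m$ large, we can stay in any given neighborhood of $k$.

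The leading change in the Cotton tensor component $C_{123}$ is a nonzero multiple of $\partial_1^3\,\delta k_{23}$. So $\nabla_1^{m-1}C_{123}(p)$ grows like $\omega^{1/2}$. The conformal factor cannot cancel this. It changes the Cotton tensor only by the Weyl tensor contracted with $d\log u$, so its contribution involves at most $m$ derivatives of $u$ and $m+1$ derivatives of $\tilde h$, all of which are bounded. Hence (\ref{baire}) fails for large $\omega$. By Baire's theorem, there are arbitrarily small $k$ for which it fails for every $J$, as required.

\section{Discussion}\label{sec5}

We have seen that the linearized analysis of Euclidean state preparation overestimates what real saddles can do. In the linear theory, one sharpens a profile by making the field very large elsewhere in the Euclidean space. In the nonlinear theory, the Einstein equations and completeness bound the geometry near most of the initial slice, regardless of the sources. For real saddles, this settles the question of \cite{MPRRV} whether arbitrary spacetimes can be well approximated by states of the form (\ref{state}).

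Our results concern amplitudes that are held fixed in gravitational units as $G_N\to0$. They do not constrain coherent states with a fixed number of quanta. They also do not say that the excluded spacetimes have no CFT dual, since one might prepare them with Lorentzian sources or superpositions. Saddles with branes, singular sources or other matter fields lie outside our assumptions. Finally, analyticity is only a necessary condition, and we have not characterized the analytic data that can be reached.

The most important open case is that of complex saddles. These are needed for data without time symmetry, and they might also approximate time-symmetric data that real saddles cannot. Our proof uses the positivity of the metric throughout, so it says nothing about them. It does show that, in the theories considered here, any general construction of spacetimes from smooth reflection-symmetric Euclidean saddles must use complex ones, even when the target is time-symmetric and arbitrarily close to AdS.

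\appendix
\section{Flat limits are orbifolds}\label{appA}

Let $X=\cR\cup\cS$ be a noncollapsed limit of dimension $n=d+1$ as in section \ref{sec31}, with $\cR$ flat. We show that $X=\R^n/\Gamma$. A closely related local statement is due to Chen and Donaldson \cite{CD}. We give a direct proof of the version that we need.

For an orthonormal frame $e$ over $\cR$ and $v\in\R^n$, let $e\cdot v$ be the frame obtained by parallel transport for unit time along the geodesic with initial components $v$. On its open domain, the map $e\mapsto e\cdot v$ is injective. It preserves the natural measure, since locally it is $(x,O)\mapsto(x+Ov,O)$.

Call $e$ \emph{bad} if $e\cdot v$ is undefined for some $v$ in the coordinate plane $\R^2$ with $|v|\le R$. Let $v_0$ be a shortest such vector, so that its geodesic ends on $\cS$. The exponential map is $1$-Lipschitz on the disc $|v|<|v_0|$. This disc contains a point $v$ of the lattice $\epsilon\Z^2$ within $2\epsilon$ of $v_0$, and $e\cdot v$ lies within $2\epsilon$ of $\cS$. There are $O(\epsilon^{-2})$ possible lattice points, so the bad frames over a bounded set have measure $O(\epsilon^{-2}\epsilon^3)$. Since $\epsilon$ is arbitrary, they have measure zero, for each $R$.

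By Fubini's theorem, there is a point $p\in\cR$ where $\exp_p$ is defined on almost every two-plane through the origin. It is then defined on the segment $[v,v']$ for almost every pair of vectors. Being a local isometry, it is therefore $1$-Lipschitz, and it extends to a map $E:\R^n\to X$.

The open set $W=E^{-1}(\cR)$ contains almost every segment. So it is connected and dense, and its length metric is the Euclidean one. Near any point of $W$, the map $E$ takes almost every segment to a straight segment of the same length in a Euclidean ball. By continuity it is a local isometry on $W$. Paths in $\cR$ lift to $W$, because a partial lift has a limit in $\R^n$ and this limit is mapped into $\cR$. Thus $E(W)=\cR$.

We also have the following continuation property. Suppose that a rigid motion $\gamma$ and an isometry $\psi$ of $X$ satisfy $E\gamma=\psi E$ near a point of $W$. The set $W\cap\gamma^{-1}W$ contains almost every segment, so it is connected and dense. Both sides are local isometries there, so the identity holds everywhere.

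Let $\Gamma$ be the group of rigid motions with $E\gamma=E$. By continuation, it acts transitively on each fiber over $\cR$. Since $E$ is locally injective on $W$, the group is discrete and acts freely on $W$. Thus $\cR=W/\Gamma$, and taking completions gives $X=\R^n/\Gamma$. A point with trivial stabilizer projects to a regular point. So $E^{-1}(\cS)$ is the union of the fixed subspaces of the nontrivial elements, and each of these has codimension at least four.

\section{Uniform analyticity}\label{appB}

Here we obtain the uniform bounds used in (A) and in Theorem \ref{T2}, by a version of Angenent's parameter trick \cite{Angenent}. In harmonic coordinates, the fields $u=(g_{\mu\nu},\phi)$ satisfy
\[
g^{\mu\nu}\partial_\mu\partial_\nu u=Q(u,\partial u)\;,
\]
where $Q$ is analytic and is the sum of a term quadratic in $\partial u$ and a potential term. Under the hypotheses of (A), we can magnify by a fixed factor so that, on the unit ball, $u$ is $C^{2,\alpha}$-close to a constant with $g=\delta$, and the potential term is small. The linearized Dirichlet problem is then close to that of the flat Laplacian, and has a uniformly bounded inverse.

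Let $\chi$ be a cutoff supported in the ball, with $\chi(0)=1$. For small $\zeta\in\R^{d+1}$, the function $u_\zeta(x)=u(x+\chi(x)\zeta)$ has the same boundary values as $u$. It solves an equation that extends holomorphically in $(\zeta,u_\zeta)\in\mathbb{C}^{d+1}\times C^{2,\alpha}$, with uniform bounds. By the holomorphic implicit function theorem, $u_\zeta$ extends to a complex ball in $\zeta$ of uniform radius, on which it is uniformly bounded. Since $u_\zeta(0)=u(\zeta)$, the same is true of $u$. The geodesic equation then has uniformly bounded holomorphic coefficients, so the same conclusion holds for $\phi$ along unit-speed geodesics.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~Maldacena, ``The large $N$ limit of superconformal field theories and supergravity,'' hep-th/9711200.
\bibitem{SvR} K.~Skenderis and B.~C.~van Rees, ``Real-time gauge/gravity duality,'' arXiv:0805.0150.
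\bibitem{BMS} M.~Botta-Cantcheff, P.~Mart\'inez and G.~A.~Silva, ``On excited states in real-time AdS/CFT,'' arXiv:1512.07850.
\bibitem{CS} A.~Christodoulou and K.~Skenderis, ``Holographic construction of excited CFT states,'' arXiv:1602.02039.
\bibitem{MPRRV} D.~Marolf, O.~Parrikar, C.~Rabideau, A.~Izadi Rad and M.~Van Raamsdonk, ``From Euclidean sources to Lorentzian spacetimes in holographic conformal field theories,'' arXiv:1709.10101.
\bibitem{CVR} H.~Z.~Chen and M.~Van Raamsdonk, ``Holographic CFT states for localized perturbations to AdS black holes,'' arXiv:1903.00972.
\bibitem{BW} A.~Belin and B.~Withers, ``From sources to initial data and back again: on bulk singularities in Euclidean AdS/CFT,'' JHEP 12 (2020) 185, arXiv:2007.10344.
\bibitem{Anderson} M.~T.~Anderson, ``Convergence and rigidity of manifolds under Ricci curvature bounds,'' Invent.\ Math.\ 102 (1990) 429.
\bibitem{CC} J.~Cheeger and T.~H.~Colding, ``On the structure of spaces with Ricci curvature bounded below. I, II,'' J.\ Diff.\ Geom.\ 46 (1997) 406 and 54 (2000) 13.
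\bibitem{CN} J.~Cheeger and A.~Naber, ``Regularity of Einstein manifolds and the codimension 4 conjecture,'' Ann.\ of Math.\ 182 (2015) 1093, arXiv:1406.6534.
\bibitem{BNS} E.~Bru\`e, A.~Naber and D.~Semola, ``Boundary regularity and stability for spaces with Ricci bounded below,'' arXiv:2011.08383.
\bibitem{CG} S.-Y.~A.~Chang and Y.~Ge, ``Compactness of conformally compact Einstein manifolds in dimension 4,'' arXiv:1809.05593.
\bibitem{Reiris} M.~Reiris, ``On static solutions of the Einstein--scalar field equations,'' arXiv:1507.04570.
\bibitem{Yau} S.-T.~Yau, ``Harmonic functions on complete Riemannian manifolds,'' Comm.\ Pure Appl.\ Math.\ 28 (1975) 201.
\bibitem{JK} J.~Jost and H.~Karcher, ``Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen,'' Manuscripta Math.\ 40 (1982) 27.
\bibitem{DK} D.~DeTurck and J.~Kazdan, ``Some regularity theorems in Riemannian geometry,'' Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 14 (1981) 249.
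\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, ``Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds,'' J.\ Diff.\ Geom.\ 17 (1982) 15.
\bibitem{Lee} J.~M.~Lee, ``Fredholm operators and Einstein metrics on conformally compact manifolds,'' Mem.\ Amer.\ Math.\ Soc.\ 183 (2006).
\bibitem{CD} X.~Chen and S.~Donaldson, ``Integral bounds on curvature and Gromov--Hausdorff limits,'' arXiv:1112.1594.
\bibitem{Angenent} S.~Angenent, ``Nonlinear analytic semiflows,'' Proc.\ Roy.\ Soc.\ Edinburgh A 115 (1990) 91.
\end{thebibliography}

\end{document}
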